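\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[left=1.4in,top=1.2in,right=1.4in,bottom=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremintro}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Het}{H_{\mathrm{\acute{e}t}}}
\newcommand{\Hur}{H_{\mathrm{nr}}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Unramified cohomology of cubic fourfolds via rational cycles]
{Universal unramified cohomology of cubic fourfolds via cycles with
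rational coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Auel, Colliot-Th\'el\`ene, and
Parimala that a very general complex cubic fourfold containing a plane
has universally trivial unramified cohomology in degree 3.  It rests on
the weak Lefschetz theorem and an elementary computation of a Chow group
with rational coefficients, and needs neither algebraic $K$-theory nor
Hodge theory.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X\subset\P^5$ be a smooth cubic hypersurface over $\C$.  Among the
birational invariants that have been tested on the rationality problem
for $X$ are the unramified cohomology groups of $X_F=X\times_\C F$, as
$F$ ranges over all extensions of $\C$.  For a rational variety these
groups consist of classes coming from $F$, a property known as
\textsl{universal triviality}.

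Suppose that $X$ contains a plane $P$.  The 3-dimensional linear spaces
through $P$ cut out a family of residual quadric surfaces
$\pi:\wt X\to\P^2$, which degenerate over a sextic $D\subset\P^2$.  Write
$r:S\to\P^2$ for the double cover branched along $D$.  Our purpose is to
give a simple proof of the following result of Auel,
Colliot-Th\'el\`ene, and Parimala \cite[Thm.~1]{ACTP}.

\begin{theoremintro}
\label{thm:main}
If $X$ is a very general complex cubic fourfold containing a plane, then
for every field $F$ containing $\C$, pull-back gives an isomorphism
$$
H^3(F,\Q/\Z(2))\xrightarrow{\ \sim\ }\Hur^3(X_F/F,\Q/\Z(2)).
$$
\end{theoremintro}

The term \textsl{very general} has the same meaning as in \cite{ACTP}:
the sextic $D$ is smooth, and $r^*:\Pic(\P^2)\to\Pic(S)$ is an
isomorphism.

We know of three earlier proofs.  The original one starts from the
theorem of Kahn, Rost, and Sujatha \cite{KRS} on the unramified
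cohomology of quadrics, which lifts an unramified class to $F(\P^2)$.
The residues of the lift are then cancelled by a symbol built from the
Clifford algebra of $\pi$.  Voisin
\cite[Thm.~2.1, Ex.~2.2]{voisin:unirational} extended the result to all
smooth cubic fourfolds.  She uses a criterion in terms of universal
codimension 2 cycles, the relation between unramified cohomology and
integral Hodge classes \cite{CTV}, and the integral Hodge conjecture for
cubic fourfolds \cite{voisin:aspects}.  Colliot-Th\'el\`ene
\cite[\S5]{colliot:descente} gave another proof of that extension.  He
reduces to the case $F=\C$ by a study of Galois descent for $\CH^2$, based
on $\mathcal K_2$-cohomology and the Merkurjev--Suslin theorem.

The proof below uses none of these results.  By the coniveau spectral
sequence and the weak Lefschetz theorem, it is enough that the cycle map
be injective on $\CH^2(X_F)\otimes\Q/\Z$.  This group is a quotient of
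$\CH^2(X_F)\otimes\Q$, so torsion cycles can be ignored, and passing to
the algebraic closure of $F$ costs nothing.  With rational coefficients,
the quadric fibration shows that all cycles are combinations of $h^2$ and
$P$, where $h$ is the hyperplane class.  What is left is the topological
fact that $h^2$ and $P$ span a direct summand of $H^4(X(\C),\Z)$, and this
can be read off on the Fermat cubic.

The ingredients are classical, and only their combination is offered as
new.  The exact sequence \eqref{eq:BO} is due to Bloch and Ogus
\cite{BO}.  It is a standard way of computing $\Hur^3$, used for instance
in \cite{KRS}, and its insensitivity to torsion cycles is exploited by
Cao \cite{cao} for universal torsors.  In a similar spirit to ours,
Schreieder \cite[\S3]{schreieder} removed the norm residue theorem from
the comparison result of \cite{CTV}.  Over $\C$, the facts about $h^2$
and $P$ that we need are known from the work of Voisin
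\cite[\S1]{voisin:torelli} and Hassett \cite{hassett}, see also
\cite[\S4]{ACTP}.  We prove them directly.

The plan is the following.  In \S\ref{sec:unramified} we relate
unramified classes on a hypersurface to the cycle map.  In
\S\ref{sec:quadrics} we recall the rational Chow groups of quadric
surfaces.  In \S\ref{sec:cubic} we establish the two properties of $h^2$
and $P$.  In \S\ref{sec:proof} we deduce Theorem~\ref{thm:main}, and
explain what has to be added to recover Voisin's extension.

\section{Unramified cohomology and cycles of codimension 2}
\label{sec:unramified}

All fields have characteristic zero, and
$\Q/\Z(j)=\varinjlim_m\mu_m^{\otimes j}$.  Let $V$ be a smooth integral
variety over a field $F$.  A class in $H^3(F(V),\Q/\Z(2))$ is
\textsl{unramified} if it extends over every discrete valuation ring that
contains $F$ and has fraction field $F(V)$.  Such classes form the group
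$\Hur^3(V/F,\Q/\Z(2))$.  They have zero residue at each codimension 1
point of $V$, and they include the \textsl{constant} classes, i.e., those
coming from $H^3(F,\Q/\Z(2))$.

\begin{prop}[Bloch--Ogus]
\label{prop:BO}
If the cycle map
$$
\cl:\CH^2(V)\otimes\Q/\Z\to\Het^4(V,\Q/\Z(2))
$$
is injective, then every element of $\Hur^3(V/F,\Q/\Z(2))$ is the
restriction of an element of $\Het^3(V,\Q/\Z(2))$.
\end{prop}
\begin{proof}
Consider the coniveau spectral sequence \cite[\S3]{BO}
$$
E_1^{p,q}=\bigoplus_{x\in V^{(p)}}H^{q-p}(F(x),\Q/\Z(2-p))
\ \Longrightarrow\ \Het^{p+q}(V,\Q/\Z(2)).
$$
The term $E_2^{0,3}$ is the kernel of the residue maps, so it contains
the unramified classes.  Kummer theory identifies $E_1^{1,2}\to
E_1^{2,2}$ with the divisor map tensored with $\Q/\Z$.  Thus
$E_2^{2,2}=\CH^2(V)\otimes\Q/\Z$, and the edge map on this term is $\cl$
(cf.\ \cite[\S7]{BO}).  Since $E_1^{p,q}=0$ unless $0\le p\le q$, we
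obtain an exact sequence
\begin{equation}
\label{eq:BO}
\Het^3(V,\Q/\Z(2))\to E_2^{0,3}\to\CH^2(V)\otimes\Q/\Z
\xrightarrow{\cl}\Het^4(V,\Q/\Z(2)),
\end{equation}
and the claim follows.
\end{proof}

\begin{lemma}
\label{lem:lefschetz}
If $V\subset\P^5_F$ is a smooth hypersurface, then every element of
$\Het^3(V,\Q/\Z(2))$ restricts to a constant class over $F(V)$.
\end{lemma}
\begin{proof}
The weak Lefschetz theorem \cite[VI.7]{milne} says that the relative
groups $\Het^q(\P^5_{\ol F},V_{\ol F};\Q/\Z(2))$ vanish for $q\le4$.  By
the Hochschild--Serre spectral sequence, the same is true over $F$.
Hence every element of $\Het^3(V,\Q/\Z(2))$ extends to $\P^5_F$.  The
generic point of $V$ lies in an affine chart $\A^5_F$, and
$\Het^3(\A^5_F,\Q/\Z(2))=H^3(F,\Q/\Z(2))$ by homotopy invariance
\cite[VI.4.20]{milne}.
\end{proof}

\section{Rational Chow groups of quadrics}
\label{sec:quadrics}

Write $\CH_i(V)_\Q=\CH_i(V)\otimes\Q$.  We use two elementary properties
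of Chow groups \cite[Ex.~1.7.4, Prop.~1.8]{fulton}.

\smallskip\noindent
\textsl{Transfer.}  For a variety $V$ over a field $K$, the map
$\CH_i(V)_\Q\to\CH_i(V_{\ol K})_\Q$ is injective, because pull-back to a
finite extension followed by push-forward is multiplication by the
degree.  In particular, classes on $V$ that span $\CH_i(V_{\ol K})_\Q$
also span $\CH_i(V)_\Q$.

\smallskip\noindent
\textsl{Localization.}  Let $W\to B$ be a morphism of varieties with $B$
integral.  A class in $\CH_i(W)_\Q$ that vanishes on the generic fiber
is a combination of subvarieties that do not dominate $B$.

\begin{lemma}
\label{lem:quadric}
Let $Q\subset\P^3_K$ be a quadric surface with hyperplane class $h$.
\begin{enumerate}
\item[(a)] If $Q$ is smooth, then $h^2$ spans $\CH_0(Q)_\Q$.
\item[(b)] If $Q$ is smooth, and $R\in\Pic(Q)$ has intersection numbers
$R^2=0$ and $R\cdot h>0$, then $h$ and $R$ span $\CH_1(Q)_\Q$.
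\item[(c)] If $Q$ is a cone over a smooth conic, then $h$ spans
$\CH_1(Q)_\Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
By transfer we may take $K$ algebraically closed.  A smooth $Q$ is then
$\P^1\times\P^1$, with $\CH_0(Q)=\Z$ and $\CH_1(Q)=\Z^2$.  This gives (a).
It also gives (b), since the intersection matrix of $h$ and $R$ is
nonsingular.  In case (c), the complement of the vertex is a line bundle
over the conic.  So $\CH_1(Q)$ is generated by a line through the vertex,
and $h$ is twice this line.
\end{proof}

\section{Cubic fourfolds containing a plane and their cycles}
\label{sec:cubic}

Let $X\subset\P^5$ be a smooth complex cubic fourfold containing a plane
$P$.  We write $h$ for the hyperplane class and for its pull-backs.

\begin{lemma}
\label{lem:summand}
The classes of $h^2$ and $P$ form a basis of a direct summand of
$H^4(X(\C),\Z)$.
\end{lemma}
\begin{proof}
The smooth cubics containing $P$ are parameterized by a Zariski open
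subset of a projective space, which is connected.  By Ehresmann's
theorem their groups $H^4(-,\Z)$ form a local system, of which $h^2$ and
$P$ are global sections.  It therefore suffices to treat one such cubic.
Choose coordinates in which $P=\{x_i=y_i,\ i=0,1,2\}$, and take
$$
x_0^3+x_1^3+x_2^3=y_0^3+y_1^3+y_2^3.
$$
This cubic also contains the plane $P'=\{x_i=\omega y_i,\ i=0,1,2\}$,
where $\omega$ is a primitive cube root of unity, and $P'$ is disjoint
from $P$.  The homomorphism $H^4(X(\C),\Z)\to\Z^2$ given by
$z\mapsto(z\cdot P',\,z\cdot h^2)$ sends $h^2$ to $(1,3)$ and $P$ to
$(0,1)$.  These two vectors form a basis of $\Z^2$.
\end{proof}

Let $\sigma:\wt X\to X$ be the blow-up of $P$, with exceptional divisor
$E$.  Projection from $P$ gives a morphism $\pi:\wt X\to\P^2$ with
$\pi^*\OO(1)=h-E$.  A closed point of $\P^2$ corresponds to a $\P^3$
containing $P$, and the fiber over it is the quadric $Q$ such that
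$X\cap\P^3=P+Q$.  The sextic $D$ is defined by the determinant of this
family of quadrics.  Consequently
\begin{equation}
\label{eq:push}
\sigma_*Q=h^2-P,\qquad \sigma_*(h\cdot\pi^*D)=6h^2.
\end{equation}
A determinant vanishes at a point to order at least the corank of the
matrix.  So if $D$ is smooth, the fibers over $D$ are cones over smooth
conics, and all fibers of $\pi$ are integral.

\begin{prop}
\label{prop:span}
Assume that $X$ is very general.  For every field $F$ containing $\C$,
the classes $h^2$ and $P$ span $\CH^2(X_F)_\Q$.
\end{prop}
\begin{proof}
By transfer we may take $F$ algebraically closed.  As $H^1(S,\OO_S)=0$,
the Picard scheme of $S$ is discrete, so $\Pic(S_F)$ is still generated
by $r^*\OO(1)$.  We now work over $F$ and omit the subscript.  Put
$$
U=\P^2\smallsetminus D,\qquad T=r^{-1}(U),\qquad
f:Y=\wt X\times_{\P^2}T\to T.
$$
Then $f$ is a smooth family of quadric surfaces.  The group $\Pic(T)$ is
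finite, being a quotient of $\Pic(S)/\Z\,r^*D=\Z/6\Z$.

The discriminant of the generic fiber of $f$ is a square in $F(T)$, so
the absolute Galois group of $F(T)$ preserves each of its two rulings.
The conjugates of one geometric line therefore add up to a divisor on the
generic fiber with self-intersection zero and positive degree.  Let
$R\in\Pic(Y)$ be the class of its closure.  Intersection numbers are
constant in a flat projective family, so $R^2=0$ and $R\cdot h>0$ on the
fiber over every point of $T$, closed or not.

We claim that $\CH_2(Y)_\Q$ is spanned by $h^2$ and closed fibers of $f$.
By Lemma~\ref{lem:quadric}(a) and localization, it is spanned by $h^2$
and by surfaces $Z\subset f^{-1}(C)$, where $C\subset T$ is an integral
curve.  Apply Lemma~\ref{lem:quadric}(b) and localization to
$f^{-1}(C)\to C$.  Up to a combination of closed fibers, we find
$$
Z=(ah+bR)\cdot f^*C\qquad\text{for some }a,b\in\Q.
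$$
The right-hand side is zero in $\CH_2(Y)_\Q$, because $C$ is torsion in
$\Pic(T)$.  This proves the claim.

Push-forward along the double cover $Y\to\pi^{-1}(U)$ is surjective on
rational Chow groups.  Hence $\CH_2(\wt X)_\Q$ is spanned by $h^2$, closed
fibers of $\pi$, and surfaces in $\pi^{-1}(D)$.  By
Lemma~\ref{lem:quadric}(c) and localization for $\pi^{-1}(D)\to D$, the
last are combinations of $h\cdot\pi^*D$ and closed fibers.  Since
$\sigma_*$ is surjective, \eqref{eq:push} completes the proof.
\end{proof}

\section{Proof of the main result}
\label{sec:proof}

We can now prove Theorem~\ref{thm:main}, which we restate.

\begin{theorem}
Let $X$ be a very general complex cubic fourfold containing a plane $P$,
and let $F$ be a field containing $\C$.  Then
$H^3(F,\Q/\Z(2))\to\Hur^3(X_F/F,\Q/\Z(2))$ is bijective.
\end{theorem}
\begin{proof}
Consider the maps
$$
(\Q/\Z)^2\xrightarrow{\,u\,}\CH^2(X_F)\otimes\Q/\Z
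\xrightarrow{\,\cl\,}\Het^4(X_F,\Q/\Z(2))
\xrightarrow{\,v\,}H^4(X(\C),\Q/\Z).
$$
Here $u(a,b)=h^2\otimes a+P\otimes b$.  The map $v$ is restriction to
$X_{\ol F}$, followed by the base change and comparison isomorphisms
\cite[VI.2.6, III.3.12]{milne}
$$
\Het^4(X_{\ol F},\Q/\Z(2))\cong\Het^4(X,\Q/\Z(2))\cong H^4(X(\C),\Q/\Z),
$$
which respect the classes of cycles defined over $\C$.

By Proposition~\ref{prop:span}, the map $u$ is surjective, its target
being a quotient of $\CH^2(X_F)_\Q$.  By Lemma~\ref{lem:summand} and the
inclusion $H^4(X(\C),\Z)\otimes\Q/\Z\subset H^4(X(\C),\Q/\Z)$, the
composite $v\circ\cl\circ u$ is injective.  Therefore $\cl$ is injective.
Proposition~\ref{prop:BO} and Lemma~\ref{lem:lefschetz}, applied to
$V=X_F$, now show that every unramified class is constant.

For injectivity, expansion at a smooth $F$-point of $X_F$ embeds $F(X)$ in
$F((t_1))\cdots((t_4))$.  The absolute Galois group of this field maps
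onto that of $F$ with a section, so no nonzero class over $F$ vanishes
over $F(X)$.
\end{proof}

\begin{remark}
The same argument applies to any smooth hypersurface $X\subset\P^5$ over
$\C$, with $h^2$ and $P$ replaced by cycles $z_1,\dots,z_m\in\CH^2(X)$
that satisfy the conclusions of Lemma~\ref{lem:summand} and
Proposition~\ref{prop:span}.  On an arbitrary smooth cubic fourfold, two
deeper theorems supply such cycles.

First, integral Hodge classes of degree 4 on $X$ are algebraic
\cite[Thm.~18]{voisin:aspects}.  They form a direct summand of
$H^4(X(\C),\Z)$, and we let the $z_i$ represent a basis of it.  Second,
since $\CH_0(X)=\Z$ and $H^3(X(\C),\Q)=0$, the map $\CH^2(X)_\Q\to
H^4(X(\C),\Q)$ is injective \cite[Thm.~1]{BS}.  So the $z_i$ span
$\CH^2(X)_\Q$.  To pass to $F$, choose a countable field $k_0\subset\C$
over which $X$ and the $z_i$ are defined.  Any cycle on $X_{\ol F}$ is
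defined over an algebraically closed field of finite transcendence degree
over $\C$, and such a field is $k_0$-isomorphic to $\C$.  Thus the $z_i$
span $\CH^2(X_{\ol F})_\Q$, and by transfer they span $\CH^2(X_F)_\Q$.
This recovers Voisin's extension of Theorem~\ref{thm:main}.
\end{remark}

\end{document}
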